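# Exact hyperbolic hydrodynamics between walls for the linearized Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colangeli, Karlin and Kröger transformed the exact hydrodynamics of a linearized Grad system on the line into a symmetric, dissipative form, and left boundary conditions open. We prove such a result for the linearized hard-sphere Boltzmann equation between parallel walls with Maxwell reflection. The Knudsen layers are eliminated exactly, which gives slip and jump conditions in the form of convergent series. For Knudsen number $\varepsilon$ we obtain an exactly invariant hydrodynamic subspace of dimension proportional to $1/\varepsilon$. It attracts every solution on the time scale of collisions, and a transformation close to the identity makes its dynamics hyperbolic and stable. The bounds are uniform in $\varepsilon$. Approximations of every order keep both properties and are accurate uniformly in time.

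## I. Introduction

The Chapman–Enskog expansion expresses the stress and heat flux of a gas through gradients of density, velocity and temperature. Its truncations beyond the Navier–Stokes level can amplify short waves [1]. Bobylev removed this defect at the Burnett level by a symmetrizing change of variables [2].

Colangeli, Karlin and Kröger [3] carried the idea to all orders for the one-dimensional linearized thirteen-moment system. Below a critical wave number, they found a transformation $\mathbf T$ that turns the summed hydrodynamics into $\partial_t\mathbf z=\mathbf M'\mathbf z$, with $\mathbf M'$ symmetric and $\operatorname{Re}\mathbf M'\le0$. The sign was checked numerically. Following [3], we call such equations *hyperbolic and stable*. The result was extended to three dimensions and to the BGK equation [4]. For the Boltzmann operator, the hydrodynamic modes of Refs. [5,6] lead to the spectral closure of Kogelbauer and Karlin [7]. A nonlinear closure is now available for a BGK-type model [8]. All these constructions use Fourier modes in a domain without boundary.

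Less is known in the presence of walls. Slip-flow theory [9] and moment models with stable boundary conditions [10] are accurate to a finite order. Jiang and Masmoudi [11] constructed approximate Boltzmann eigenfunctions, with boundary layers, for each fixed acoustic mode of a bounded domain. The work closest to ours is Ref. [12], which treats steady shear flows by combining the whole-space closure with point sources at the walls and a half-range moment of Maxwell's condition. These works do not give an invariant hydrodynamic subspace of the kinetic boundary value problem.

We construct that subspace for planar flows of hard spheres and prove that its dynamics is hyperbolic and stable. Three difficulties are absent from [3]:

- Bulk modes do not satisfy the wall condition, and the Knudsen layer that corrects them depends on the frequency.
- The walls couple sound to heat conduction, and the resulting eigenfunctions are not orthogonal.
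- The number of modes grows like $1/\varepsilon$, so asymptotics for each fixed mode are insufficient.

Section II derives the exact boundary conditions and the hydrodynamic solutions. Section III constructs the transformation and states the main theorem. Section IV treats approximations, and Sec. V concludes. The appendices prove existence of the Knudsen layer and attraction.

## II. Hydrodynamics from the linearized Boltzmann equation between walls

### A. Kinetic equation and bulk modes

Write the distribution as $M(1+f)$, where $M$ is the standard Gaussian on $\mathbb R^3$. In units of the mean free path and mean free time,

$$
\partial_tf=\mathcal Af:=-v_1\partial_xf+Lf,\qquad 0<x<\ell=1/\varepsilon. \tag{1}
$$

Let $R$ be the reflection $v_1\mapsto-v_1$, and fix an accommodation coefficient $\alpha\in(0,1]$. At $x=0$ we impose

$$
f=(1-\alpha)Rf+\alpha\rho_w\quad(v_1>0),\qquad \rho_w=\sqrt{2\pi}\int_{v_1<0}|v_1|fM\,dv, \tag{2}
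$$

and at $x=\ell$ the mirror image of this condition.

We use the bilinear forms $\langle f,g\rangle=\int fgM\,dv$ and $[f,g]=\langle v_1f,g\rangle$. The norms of $L^2(M\,dv)$, $L^2(|v_1|M\,dv)$ and $L^2(M\,dv\,dx)$ are $|f|$, $|f|_*$ and $\|f\|$. Positive constants $C,\gamma$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\alpha$ unless stated otherwise.

For hard spheres [13], $L=-\nu+K$ is real, self-adjoint and isotropic, with $K$ compact and $\nu\asymp1+|v|$. The orthogonal projection onto its kernel gives the hydrodynamic fields, $Pf=\rho+u\cdot v+T(|v|^2-3)/2$, and

$$
-\langle Lf,\bar f\rangle\gtrsim|\nu^{1/2}(1-P)f|^2. \tag{3}
$$

Put $\|f\|_\nu=\|\nu^{1/2}f\|$. Since $|v_1|\lesssim\nu$, on any interval of length at least one,

$$
\sup_x|f(x)|_*\lesssim\|f\|_\nu+\|\nu^{-1/2}v_1\partial_xf\|. \tag{4}
$$

If $f$ and $g$ satisfy (2), subtracting their values of $\rho_w$ gives

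$$
[f,1]=0,\qquad [f,Rg]=0,\qquad -[f,\bar f]\ge\tfrac\alpha2|f-\rho_w|_*^2. \tag{5}
$$

The domain of $\mathcal A$ consists of the $f$ for which the right side of (4) is finite, $\mathcal Af\in L^2$, and the wall conditions hold. By (3) and (5), $\mathcal A$ is dissipative. For $K=0$ its resolvent is found along characteristics, because (2) does not increase the flux norm and $\sup_v e^{-\nu\ell/|v_1|}<1$. As $K$ is bounded, $\mathcal A$ generates a contraction semigroup. The same holds on the half-line.

Equation (1) preserves parity in $v_2$ and $v_3$. It also preserves the *mirror parity* $\sigma=\pm1$, defined by $Rf(\ell-x)=\sigma f(x)$. We write $x_*=\ell/2$.

An orthonormal basis of $\ker L$ consists of $v_1$ and

$$
\chi_0=\frac{|v|^2}{\sqrt{15}},\qquad\chi_1=\frac{|v|^2-5}{\sqrt{10}},\qquad\chi_2=v_2,\qquad\chi_3=v_3.
$$

Note that $1=\sqrt{3/5}\,\chi_0-\sqrt{2/5}\,\chi_1$.

Bulk solutions $e^{\lambda t+\mu x}e(v)$ come from eigenvectors of $L-\mu v_1$. We use the classical result [5,6] that, for small complex $\mu$, this operator has analytic eigenvalues $\Lambda_j(\mu)$ and eigenvectors $e_j(\mu)$, real for real $\mu$, with

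$$
\begin{aligned}
\Lambda_0&=c\mu+\Gamma\mu^2+O(\mu^3),& e_0(0)&=\chi_0-v_1,\\
\Lambda_j&=D_j\mu^2+O(\mu^4),& e_j(0)&=\chi_j\quad(j=1,2,3).
\end{aligned}\tag{6}
$$

Here $c=\sqrt{5/3}$ and $\Gamma,D_j>0$. The vectors $\nu e_j$ are also analytic, and the fifth branch is $\Lambda_0(-\mu)$. Within each parity class in $(v_2,v_3)$ the branches have distinct slopes. Hence, for $j\ge1$, $\Lambda_j$ is even, and $e_j(-\mu)=Re_j(\mu)$ under the normalization $\langle e_j,\chi_j\rangle=1$.

### B. Invariant splitting and exact boundary conditions

Throughout, $|\lambda|\le r_0$ for a small constant $r_0$. The equations $\Lambda_j(\mu_j)=\lambda$ define analytic functions $\mu_0(\lambda)$ and $\mu_j(\lambda)^2$, $j\ge1$. Split the eigenvectors into parts $a_j$ and $b_j$ that are even and odd in $v_1$:

$$
e_0(\mu_0)=a_0-b_0,\qquad e_j(\mu_j)=a_j+\mu_jb_j.
$$

These eight vectors are analytic in $\lambda$. On their span $S_\lambda$ we have $(L-\lambda)s=v_1Ns$ for a linear map $N$. For $s=\sum_j(y_ja_j+w_jb_j)$, the equation $s'=Ns$ reads

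$$
y_0'=-\mu_0w_0,\quad w_0'=-\mu_0y_0;\qquad y_j'=w_j,\quad w_j'=\mu_j^2y_j. \tag{7}
$$

By parity, $[a_i,a_j]=[b_i,b_j]=0$. Solutions of $(L-\lambda)e=\mu v_1e$ with different $\mu$, or with different parities in $(v_2,v_3)$, are orthogonal for $[\cdot,\cdot]$. Thus $[a_i,b_j]$ is diagonal for $\lambda\ne0$, and by continuity for $\lambda=0$. Pairing $(L-\lambda)a_j=\mu_j^2v_1b_j$ with $\chi_j$, we find

$$
[a_i,b_j]\big|_{\lambda=0}=\operatorname{diag}(c,-D_1,-D_2,-D_3). \tag{8}
$$

So the eight vectors are independent and the form is nondegenerate on $S_\lambda$.

Define $Qg\in S_\lambda$ by $[Qg,e]=\langle g,e\rangle$ for all $e\in S_\lambda$. Then $E_\lambda f=Q(v_1f)$ is a projection onto $S_\lambda$. It commutes with $R$ and is bounded in both velocity norms. Put $s=E_\lambda f$ and $h=f-s$. Pairing with $S_\lambda$ splits the equation $v_1f'+(\lambda-L)f=g$ exactly:

$$
s'=Ns+Qg,\qquad v_1h'+(\lambda-L)h=g-v_1Qg. \tag{9}
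$$

Since $Ph=(E_0-E_\lambda)h-E_0(1-P)h$, inequality (3) gives, for small $r_0$,

$$
\operatorname{Re}\langle(\lambda-L)h,\bar h\rangle\gtrsim|\nu^{1/2}h|^2. \tag{10}
$$

The two parts interact only at the wall. We call $(s,h)$ a *layer with source $g$* if $s$ is a fixed vector of $S_\lambda$ and:

- $E_\lambda h=0$, $\|h\|_\nu<\infty$, and $v_1h'+(\lambda-L)h=g$ on $(0,x_*)$;
- $s+h(0)$ satisfies (2);
- $Rh(x_*)=\sigma h(x_*)$.

We also allow $x_*=\infty$, dropping the last condition. Divide the coordinates of $s$ into

$$
X=(y_0,w_1,w_2,w_3),\qquad Y=(w_0,y_1,y_2,y_3).
$$

**Lemma 1.** *Every layer satisfies* $|s|+|h(0)|_*+\|h\|_\nu\lesssim|X|+\|\nu^{-1/2}g\|$.

*Proof.* Let $f_w=s+h(0)$, so that $|s|+|h(0)|_*\lesssim|f_w|_*$. At the wall,

$$
[h,\bar h]=[f_w,\bar f_w]-[s,\bar s]-2\operatorname{Re}[h,\bar s].
$$

By (8), $|[s,\bar s]|\lesssim|X||s|+|\lambda||s|^2$. The vector $\bar s$ lies within $O(|\lambda||s|)$ of $S_\lambda$, so $|[h,\bar s]|\lesssim|\lambda||f_w|_*^2$.

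Multiply the equation for $h$ by $\bar h$ and integrate. The flux at $x_*$ vanishes, and (5) and (10) give

$$
\|h\|_\nu^2+|f_w-\rho_w|_*^2\lesssim\|\nu^{-1/2}g\|^2+|X||f_w|_*+|\lambda||f_w|_*^2.
$$

The $y_0$ coordinate of $E_\lambda1$ is $\sqrt{3/5}+O(\lambda)$. Therefore $|\rho_w|$, and with it $|f_w|_*$, is at most $C(|X|+|f_w-\rho_w|_*)$. Young's inequality and the smallness of $r_0$ finish the proof. ∎

Appendix A supplies existence, and gives the following.

**Proposition 2.** *For each $X\in\mathbb C^4$ there is exactly one layer without source. It satisfies*

$$
Y=Z^\sigma(\lambda)X, \tag{11}
$$

*where $Z^\sigma$ is analytic and bounded on $|\lambda|\le r_0$, uniformly in $\varepsilon$. Moreover $Z^\sigma=Z^\infty+O(e^{-\gamma\ell})$, where $Z^\infty$ is the half-space matrix.*

With $\lambda$ read as $\partial_t$, Eq. (11) is the exact slip and jump condition. We often omit the superscript $\sigma$.

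By uniqueness, $Z$ is real for real $\lambda$, and its only off-diagonal entries are $Z_{01}$ and $Z_{10}$. At $\lambda=0$ the pair $(s,h)=(1,0)$ is a layer, and the zero mass flux in (5) reads $w_0+\sqrt{2/5}\,D_1w_1=0$. Thus, for every $x_*$,

$$
Z_{00}(0)=0,\qquad Z_{10}(0)=-\sqrt{2/3},\qquad Z_{01}(0)Z_{10}(0)=\frac{2D_1}{3c}. \tag{12}
$$

### C. Exact hydrodynamic solutions

By (9) and Proposition 2, eigenfunctions of $\mathcal A$ of parity $\sigma$ correspond one-to-one to solutions of (7) that satisfy (11) at $x=0$ and $Rs(x_*)=\sigma s(x_*)$. With $\tau_j=(\tanh\mu_jx_*)^\sigma$, the last condition gives at the wall

$$
w_0=\tau_0y_0,\qquad w_j=-\mu_j\tau_jy_j\quad(j\ge1). \tag{13}
$$

Let $k=k_n=\pi n\varepsilon$ with $n\ge1$. We seek $\lambda=\Lambda_j(i\kappa)$, taking

$$
\begin{aligned}
y_0&=\cos(\kappa x+\varphi),&\sigma&=(-1)^n&&\text{for sound }(j=0),\\
y_j&=\sin(\kappa x+\varphi),&\sigma&=(-1)^{n+1}&&\text{for heat }(j=1)\text{ and shear }(j=2,3).
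\end{aligned}
$$

The midplane condition for this component holds if

$$
\kappa=k-2\varepsilon\varphi. \tag{14}
$$

A sound mode is accompanied by a thermal component $(y_1,w_1)$, and a heat mode by an acoustic component $(y_0,w_0)$. Eliminating these from (11) by means of (13), we get

$$
\tan\varphi=
\begin{cases}
i\Big(Z_{00}-\dfrac{Z_{01}Z_{10}\mu_1\tau_1}{1+Z_{11}\mu_1\tau_1}\Big),&j=0,\\[2mm]
\kappa\Big(Z_{11}+\dfrac{Z_{01}Z_{10}}{\tau_0-Z_{00}}\Big),&j=1,\\[2mm]
\kappa Z_{jj},&j=2,3.
\end{cases}\tag{15}
$$

We use the principal branch for $\varphi$.

Put $\varphi^\circ(\kappa)=-\arctan\frac4{3\kappa\ell}$ if $j=1$ and $n$ is odd, and $\varphi^\circ=0$ otherwise. Let $q=q_{j,n}$ be the positive solution of $q=k-2\varepsilon\varphi^\circ(q)$. Then $0\le q-k<\varepsilon/n$.

**Proposition 3.** *There is $\delta_0>0$ such that, for $k_n\le\delta_0$, Eqs. (14) and (15) have exactly one root in $|\kappa-q|\le\varepsilon$. It satisfies $|\kappa-q|\lesssim\varepsilon\sqrt k$. The corresponding eigenvalues are*

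$$
\begin{aligned}
\lambda_{0,n}&=\Lambda_0(ik)-\tfrac43\varepsilon\sqrt{icD_1k}+O(\varepsilon k),\\
\lambda_{j,n}&=\Lambda_j(iq)+O(\varepsilon k^2)\in\mathbb R\quad(j\ge1).
\end{aligned}\tag{16}
$$

*In particular, $-\operatorname{Re}\lambda_{0,n}\asymp k^2+\varepsilon\sqrt k$ and $-\lambda_{j,n}\asymp k^2$.*

*Proof.* On the disc, $|\kappa\ell|\ge\pi-1$ and $|\arg\kappa|\le\arcsin(1/\pi)<\pi/8$. We first estimate $\varphi$ there.

For shear, $\varphi=O(k)$.

For sound, $\arg\lambda\in(\pi/4,3\pi/4)$, so we may choose $\operatorname{Re}\mu_1\asymp\sqrt k$. Since $\ell\ge\pi/k$, we have $\tau_1=1+O(\sqrt k)$, and (12) gives

$$
\varphi=-\frac{2i}{3c}\sqrt{D_1\lambda}+O(k). \tag{17}
$$

For heat, $\mu_0=-(D_1/c)\kappa^2(1+O(k^2))$, so $|\arg(-\mu_0)|\le\pi/4$. In that sector $\tanh z$ and $\coth z-1/z$ are bounded. Hence $1/\tau_0=O(1)$ for even $n$, and $1/\tau_0=2/(\mu_0\ell)+O(1)$ for odd $n$. In both cases $Z_{00}/\tau_0=O(k)$, and (12) gives $\varphi=\varphi^\circ+O(k)$.

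The map $\kappa\mapsto k-2\varepsilon\varphi^\circ(\kappa)$ fixes $q$. Its derivative has modulus at most $\frac83(\pi-1)^{-2}<\frac23$. Rouché's theorem, with comparison function $\kappa-q$, now gives a unique and simple root, and

$$
|\kappa-q|\le6\varepsilon\sup|\varphi-\varphi^\circ|.
$$

For $j\ge1$ the equation is real, so its unique root is real. Substitution into $\Lambda_j$, using (14) and (17) for sound, gives (16). ∎

We add the conjugate sound modes, indexed by $(0,-n)$, and the equilibrium $f=1$, indexed by $0$. It remains to show that these solutions admit a well-conditioned symmetrization and that all other motions decay rapidly.

## III. Hyperbolic transformation for exact hydrodynamics

Fix $\delta\le\delta_0$. Let $I$ consist of the index $0$ and all indices with $k_{|n|}\le\delta$. We compare the exact modes with the purely hydrodynamic fields

$$
\begin{aligned}
\psi_0&=\sqrt\varepsilon,\qquad \psi_{0,\pm n}=\sqrt\varepsilon\,(\chi_0\cos k_nx\mp iv_1\sin k_nx),\\
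\psi_{j,n}&=C_{j,n}\sqrt\varepsilon\,\big(\chi_j\sin(qx+\varphi^\circ)-\sqrt{3/2}\,\chi_0\sin\varphi^\circ\big)\quad(j\ge1).
\end{aligned}\tag{18}
$$

Here $\varphi^\circ=\varphi^\circ(q)$, and $C_{j,n}\asymp1$ normalizes $\psi_{j,n}$. The uniform pressure term in the heat modes is the piston effect of a closed vessel [14].

The system (18) is orthonormal. Only the family $\psi_0,\psi_{1,n}$ needs comment. Its members have the form $p\chi_0+y(x)\chi_1$, with $p$ constant and $y(0)=y(\ell)=-\sqrt{2/3}\,p$. For any other pair $(\tilde p,\tilde y)$ of this form, integration by parts and the definition of $\varphi^\circ$ give

$$
\int_0^\ell y'\tilde y'\,dx=q^2\Big(\ell p\tilde p+\int_0^\ell y\tilde y\,dx\Big),
$$

with $q=0$ for $\psi_0$. The values of $q$ are distinct, so orthogonality follows.

Let $f_\iota$, $\iota\in I$, be the exact eigenfunctions, with the same prefactors as in (18). For $\xi\in\mathbb C^I$ put $\Phi\xi=\sum\xi_\iota f_\iota$ and $\Psi\xi=\sum\xi_\iota\psi_\iota$.

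**Lemma 4.** $\|\Phi-\Psi\|\lesssim\delta^{1/4}$, *uniformly in $\varepsilon$.*

*Proof.* We have $f_0=\psi_0$. We claim that in each family

$$
f_{j,n}-\psi_{j,n}=\sqrt\varepsilon\Big(\sum_\pm e^{\pm ik_nx}F_n^\pm(\varepsilon x)+r_n\Big), \tag{19}
$$

where $\|r_n\|^2\lesssim k_n^{-1/2}$, and the $F_n^\pm$ are entire with values in $L^2(M\,dv)$ and are $O(\sqrt{k_n})$ on $|z|\le2$.

The $F_n^\pm$ come from the component $y_ja_j+w_jb_j$. Their bound follows from Proposition 3 and its proof, since $(\kappa-q)\ell$ and $\varphi-\varphi^\circ$ are $O(\sqrt k)$ and $(q-k)\ell$ is bounded. The remainder $r_n$ collects the following terms.

*Knudsen layers.* These have norm $O(1)$ by Lemma 1.

*The thermal component of a sound mode.* The functions $y_1\pm w_1/\mu_1$ are exponentials that are $O(1)$ at both walls, with $\operatorname{Re}\mu_1\asymp\sqrt k$. Their squared norms are $O(k^{-1/2})$.

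*The acoustic component of a heat mode, minus the constant in (18).* By (11) and (12),

$$
w_0(0)=O(k),\qquad y_0(0)=-\sqrt{3/2}\sin\varphi^\circ+O(k)=O(k+1/n).
$$

If $k^2\ell\le1$, then by (7) this component varies across the slab by $O(k^2\ell(k+1/n))=O(k)$. The difference then has squared norm $O(k^2\ell)=O(1)$. If $k^2\ell>1$, the constant has squared norm $O(\ell/n^2)=O(1)$. In that case the exponentials $y_0\pm w_0$ are $O(k)$ at both walls and have real exponents of size $k^2$, so their norms are also $O(1)$. This proves (19).

To sum the oscillatory terms we use the argument of Duffin and Eachus [15]. The $m$th Taylor coefficient of $F_n^\pm$ is $O(2^{-m}\sqrt\delta)$. The functions $e^{ik_nx}$ are orthogonal on $(-\ell,\ell)$, and $|\varepsilon x|^m\le1$. Summing over $m$ bounds this contribution by $C\sqrt\delta\,|\xi|$. By Cauchy–Schwarz, the remainders contribute at most

$$
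C|\xi|\Big(\varepsilon\sum_{k_n\le\delta}k_n^{-1/2}\Big)^{1/2}\lesssim\delta^{1/4}|\xi|.\qquad∎
$$

Let $\mathcal H=\operatorname{Ran}\Phi$. To project onto it, use the form $B(f,g)=\int_0^\ell\langle f,Rg\rangle\,dx$. By (5), $B(\mathcal Af,g)=B(f,\mathcal Ag)$. Two different modes have distinct eigenvalues or different parities in $(v_2,v_3)$, so they are $B$-orthogonal. Since $R\psi_\iota=\bar\psi_\iota$, Lemma 4 shows that the map $f\mapsto(B(f,f_\iota))_{\iota}$ is $\Psi^*+O(\delta^{1/4})$. For small $\delta$, therefore,

$$
\Pi f=\sum_{\iota\in I}\frac{B(f,f_\iota)}{B(f_\iota,f_\iota)}f_\iota \tag{20}
$$

is a projection onto $\mathcal H$. It commutes with $e^{t\mathcal A}$, and $\Pi=\Psi\Psi^*+O(\delta^{1/4})$.

Next, $P\Psi=\Psi$, so $P\Phi=\Psi+O(\delta^{1/4})$ is injective. Each $f\in\mathcal H$, and hence its stress and heat flux, is determined by its fields $\mathbf x=Pf$. On $P\mathcal H$ define

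$$
\mathbf T=\Psi(P\Phi)^{-1},\qquad\mathbf z=\mathbf T\mathbf x. \tag{21}
$$

This map preserves real fields, and each coefficient of $\mathbf z$ in the system (18) evolves with its factor $e^{\lambda_\iota t}$.

Write the $n$th acoustic part of $\mathbf z$ as $\sqrt{2\varepsilon}\,(p_n\chi_0\cos k_nx+u_nv_1\sin k_nx)$, and let $z_{j,n}$ be the coefficient of $\psi_{j,n}$. Put $\lambda_{0,n}=-d_n+i\omega_n$. The vector $\mathbf z_n=(p_n,-iu_n,z_{1,n},z_{2,n},z_{3,n})$ then satisfies

$$
\partial_t\mathbf z_n=\mathbf M_n'\mathbf z_n,\qquad
\mathbf M_n'=\begin{pmatrix}-d_n&-i\omega_n\\-i\omega_n&-d_n\end{pmatrix}\oplus\operatorname{diag}(\lambda_{1,n},\lambda_{2,n},\lambda_{3,n}). \tag{22}
$$

The coefficient of $\psi_0$ is constant. We have proved the first two parts of our main result. The third is proved in Appendix B.

**Theorem.** *For each $\alpha\in(0,1]$ there are $\delta_*,C>0$ with the following property. For every $\delta\in(0,\delta_*]$ there are $\varepsilon_\delta,\gamma_\delta>0$ such that, for all $\varepsilon\le\varepsilon_\delta$:*

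1. **Exact closure.** *The subspace $\mathcal H$ has dimension $5\lfloor\delta/(\pi\varepsilon)\rfloor+1$ and is invariant under (1) and (2). Its elements are determined by their density, velocity and temperature, and satisfy $\|f-Pf\|\le C\delta^{1/4}\|Pf\|$.*

2. **Hyperbolicity and stability.** *The transformation (21) satisfies $\|\mathbf T\mathbf x-\mathbf x\|\le C\delta^{1/4}\|\mathbf x\|$. It brings the closed equations to the form (22), with $(\mathbf M_n')^{\mathsf T}=\mathbf M_n'$ and $\operatorname{Re}\mathbf M_n'\le-k_n^2/C$. In particular, the H-theorem $\frac d{dt}\|\mathbf z\|^2\le0$ holds.*

3. **Attraction.** *For every initial value $f\in L^2(M\,dv\,dx)$ and all $t\ge0$,*

$$
\|e^{t\mathcal A}f-e^{t\mathcal A}\Pi f\|\le Ce^{-\gamma_\delta t}\|f-\Pi f\|. \tag{23}
$$

The attraction time is a fixed number of mean free times. By comparison, sound crosses the slab in a time of order $\varepsilon^{-1}$, and heat diffuses across it in a time of order $\varepsilon^{-2}$.

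## IV. Lower order hyperbolic and stable hydrodynamics

### A. Approximations of any order

The matrices (22) are determined by the functions $\Lambda_j$ and $Z$. Fix $m\ge1$. Replace $\Lambda_0$ and $\Lambda_j$, $j\ge1$, by their Taylor polynomials of degrees $m+1$ and $2m+2$. Replace $Z^\sigma$ by the Taylor polynomial of $Z^\infty$ of degree $m$. Only finitely many transport and slip coefficients now enter, and none depends on $\varepsilon$. Solving (14) and (15) with these data gives eigenvalues $\lambda^{(m)}_{j,n}$ and a system of the form (22).

**Proposition 5.** *After decreasing $\delta_*$ and $\varepsilon_\delta$, this system is hyperbolic and stable for every $m$. Its solution $\mathbf z^{(m)}$ with initial value $\mathbf z(0)$ satisfies*

$$
\sup_{t\ge0}\|\mathbf z^{(m)}(t)-\mathbf z(t)\|^2\le\sum_n\big((Ck_n)^m+Ce^{-\gamma/\varepsilon}\big)^2|\mathbf z_n(0)|^2, \tag{24}
$$

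*with $C$ and $\gamma$ independent of $m$.*

*Proof.* The construction of the root in Proposition 3 uses the data only where $|\lambda|$, $|\mu_0|$ and $|\mu_j|^2$ are at most a fixed multiple of $k$. There it uses analyticity, the evenness of $\Lambda_j$ for $j\ge1$, and the bounds

$$
\begin{gathered}
\Lambda_0=c\mu+O(\mu^2),\qquad\Lambda_j=D_j\mu^2+O(\mu^4),\\
Z=O(1),\qquad Z_{00}=O(\lambda),\qquad Z_{01}Z_{10}=\tfrac{2D_1}{3c}+O(\lambda).
\end{gathered}
$$

Interpolate linearly between the exact data at $\zeta=0$ and the truncated data at $\zeta=1$. Put $\eta=(Ck)^m+e^{-\gamma\ell}$. By Cauchy's estimates, Proposition 2 and (12), the displayed bounds hold uniformly for complex $|\zeta|\le1/\eta$.

The root is simple, so the eigenvalue $\lambda(\zeta)$ is analytic on this disc. It equals $ick+O(k^2+\varepsilon\sqrt k)$ for sound and is $O(k^2)$ otherwise. Thus $|\lambda(\zeta)-\lambda(0)|\lesssim|\operatorname{Re}\lambda(0)|$, and Schwarz's lemma gives

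$$
|\lambda^{(m)}-\lambda|\le C\eta\,|\operatorname{Re}\lambda|.
$$

We may arrange $C\eta\le1/2$ for all $m$, which gives stability. For $j\ge1$ the roots remain real, so the form (22) is kept. Finally,

$$
|e^{\lambda^{(m)}t}-e^{\lambda t}|\le|\lambda^{(m)}-\lambda|\,t\,e^{-|\operatorname{Re}\lambda|t/2}\le C\eta.
$$

Orthonormality of (18) gives (24). ∎

The error is $O(\varepsilon^m)$ for all time when $\sum n^{2m}|\mathbf z_n(0)|^2$ is bounded. For arbitrary data, the bound decreases geometrically in $m$, down to an exponentially small term.

### B. Navier–Stokes and Burnett levels

Since $\Lambda_0$ has real coefficients, (16) gives

$$
\begin{aligned}
d_n&=\Gamma k^2+\tfrac43\varepsilon\sqrt{cD_1k/2}+O(\varepsilon k+k^4),\\
\omega_n&=ck+\tfrac43\varepsilon\sqrt{cD_1k/2}+O(\varepsilon k+k^3).
\end{aligned}
$$

The square-root term is the classical thermal boundary-layer correction, which goes back to Kirchhoff [16]; compare [11]. Here it holds for true Boltzmann eigenvalues, uniformly for $1\le n\le\delta_0/(\pi\varepsilon)$. It exceeds the Navier–Stokes damping when $k\ll\varepsilon^{2/3}$, and the Burnett dispersion when $k\ll\varepsilon^{2/5}$. Evaluating whole-space exact hydrodynamics at $k=k_n$ would therefore miss the leading damping of the longest sound waves.

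## V. Conclusions

For planar flows of hard spheres near equilibrium, exact hydrodynamics exists between accommodating walls and is hyperbolic and stable in the sense of [3]. It includes the Knudsen layers, and it describes every square-integrable solution up to an error that decays on the collision time scale. In this setting, Eq. (11) answers the question about boundary conditions raised in [3].

The result has three limits. (i) The cutoff $\delta_*$ is independent of $\varepsilon$, but we have not computed it or shown that it reaches a critical wave number. (ii) As in [3], the closed equations are nonlocal, and their symmetry does not imply a finite speed of propagation. (iii) Curved walls, dependence on the tangential coordinates and nonlinear terms are not treated.

## Appendix A: Existence of the Knudsen layer

We prove Proposition 2. Uniqueness and the uniform bound follow from Lemma 1. For existence we add a damping of finite rank in $v$, a device known from steady half-space problems [17,18].

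Define $U$ on $S_\lambda$ by

$$
Ua_0=b_0,\quad Ub_0=a_0,\qquad Ua_j=-b_j,\quad Ub_j=-a_j\quad(j\ge1).
$$

Then $U^2=1$ and $UR=-RU$. The operator

$$
\tilde L_\lambda=L-\lambda-v_1(N+U)E_\lambda
$$

is a bounded analytic perturbation of $L$, and it commutes with $R$. At $\lambda=0$, Eqs. (8) and (10) give, for $f=s+h$,

$$
-\langle\tilde L_0f,\bar f\rangle=-\langle Lh,\bar h\rangle+[Us,\bar s]\gtrsim|f|^2.
$$

Hence $v_1\partial_x-\tilde L_\lambda$, on the domain of $\mathcal A$, has an inverse that is analytic for $|\lambda|\le r_0$, with $r_0$ independent of $\ell$.

Take $e\in S_\lambda$ with $Ue=-e$. Solve

$$
v_1f'-\tilde L_\lambda f=v_1e\,\mathbf 1_{(0,1)}(x),
$$

extending the source with parity $\sigma$ if $x_*<\infty$. By (9), $(s(0),h)$ is a layer without source, and $s'=-Us+e\mathbf 1_{(0,1)}$.

Suppose that $s(0)=0$. Then $s(x)$ is a positive multiple of $\exp(x)\,e$ for $x\ge1$. On the half-line, square integrability forces $e=0$. In the slab we get $Re=\sigma e$, which also forces $e=0$ because $UR=-RU$.

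The admissible vectors $e$ form a four-dimensional space. We therefore have four layers, analytic in $\lambda$, whose vectors $s(0)$ are independent. Their coordinates $X$ are independent by Lemma 1. This proves existence and the analyticity of $Z$.

Now multiply the equation for a half-space layer by $\exp(2\gamma\min(x,x_1))\bar h$ and let $x_1\to\infty$. For small $\gamma$, Eq. (10), Lemma 1 and $|v_1|\lesssim\nu$ give $\|e^{\gamma x}h\|_\nu\lesssim|X|$. Cutting $h$ off smoothly on $(x_*-1,x_*)$ produces a slab layer whose source satisfies $\|\nu^{-1/2}g\|\lesssim e^{-\gamma x_*}|X|$. Subtract the source-free slab layer with the same $X$ and apply Lemma 1. This gives $Z^\sigma-Z^\infty=O(e^{-\gamma x_*})$. ∎

## Appendix B: Attraction to the hydrodynamic subspace

We prove (23) by bounding the resolvent, uniformly in $\varepsilon$, on a complement of the slow modes.

**1. Choice of a circle.** Consider the radii in $[2\delta,4\delta]$ of the form $|\Lambda_j(\mu)|$, where $|\mu-ik_n|\le\theta\varepsilon$ for some $n\in\mathbb Z$. For $j=0$ they lie in $O(\delta/\varepsilon)$ intervals of length $O(\theta\varepsilon)$. For $j\ge1$ they lie in $O(\sqrt\delta/\varepsilon)$ intervals of length $O(\theta\varepsilon\sqrt\delta)$. Their total measure is $O(\theta\delta)$.

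Fix a small $\theta$, independent of $\delta$, and choose $r\in[2\delta,4\delta]$ outside this set. On $|\lambda|=r$, all $\tau_j^{\pm1}$ are then bounded.

Write (13) as $X=\Theta Y$, where $\Theta=\operatorname{diag}(1/\tau_0,-\mu_j\tau_j)$. By (12), all entries of $Z\Theta$ are $O(\sqrt\delta)$, except for one bounded off-diagonal entry. On the circle, therefore,

$$
\det(1-Z\Theta)=1+O(\sqrt\delta),\qquad(1-Z\Theta)^{-1}=O(1). \tag{B1}
$$

**2. Counting the eigenvalues.** The solutions of (7) of parity $\sigma$ have a basis analytic in $\lambda$. It is built from $\cosh\mu_j(x-x_*)$ and $\sinh\mu_j(x-x_*)$, with $y_j=\mu_j^{-1}\sinh\mu_j(x-x_*)$ when $j\ge1$ and $\sigma=-1$. Let $\Delta^\sigma$ and $\Delta_0^\sigma$ be the determinants of $Y-Z^\sigma X$ and of $Y$ in this basis. Then

$$
\Delta_0^+\Delta_0^-=\text{const}\cdot\sinh(\mu_0\ell)\prod_{j=1}^3\frac{\sinh\mu_j\ell}{\mu_j},
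$$

and $\Delta^\sigma=\Delta_0^\sigma\det(1-Z\Theta)$ on the circle.

Let $I'$ consist of $0$ and the indices with $|\Lambda_j(ik_n)|<r$. It contains $I$. Its wave numbers are $O(\sqrt\delta)$, so Proposition 3 and Lemma 4 apply to it when $\delta_*$ is small. By Rouché's theorem, $\Delta^+\Delta^-$ has $|I'|$ zeros in the disc, counted with multiplicity, and none on the circle. The nullity of an analytic matrix is at most the order of the zero of its determinant. So the eigenspaces of $\mathcal A$ in $|\lambda|\le r$ have total dimension at most $|I'|$.

The eigenvalues $\lambda_\iota$, $\iota\in I'$, all lie in this disc. Indeed, for $n\ge2/\theta$ and small $\delta$, we have $|\kappa-k_n|<\theta\varepsilon$. By the choice of $r$, $\Lambda_j(i\,\cdot)$ cannot cross the circle between $k_n$ and $\kappa$. For the other $n$, the eigenvalue is $O(\varepsilon)$.

By Lemma 4, the $f_\iota$ with $\iota\in I'$ are independent, so they span these eigenspaces. Define $\Pi'$ by (20) with $I'$ in place of $I$. Let $\mathcal A'$ be the restriction of $\mathcal A$ to $\ker\Pi'$. It has no eigenvalue in $|\lambda|\le r$.

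**3. Low frequencies.** Let $(\lambda-\mathcal A)f=g$ with $|\lambda|\le r$. We may treat each mirror parity separately. Apply Lemma 1 to $(s(0),h)$, and also to its difference with the source-free layer that has the same $X$. This gives

$$
\|h\|\lesssim|s(0)|+\|g\|,\qquad|Y-ZX|\lesssim\|g\|. \tag{B2}
$$

With (9), it follows that $\|f\|\le C_\varepsilon(|s(0)|+\|g\|)$. The map $f\mapsto s(0)$ has finite rank, and it is bounded in the graph norm by (3) and (4). Thus every approximate eigenvalue of $\mathcal A'$ in the disc is an eigenvalue, and there are none. Boundary points of the spectrum are approximate eigenvalues, and the disc meets the half-plane $\operatorname{Re}\lambda>0$. The closed disc therefore lies in the resolvent set of $\mathcal A'$.

In the rest of this step and in step 4, constants may depend on $\delta$. On the circle put $\mu_*=\min_j|\operatorname{Re}\mu_j|$. As functions of $\arg\lambda$, the angles $\arg\mu_0$ and $2\arg\mu_j$, $j\ge1$, have derivative $1+O(\delta)$. Hence $\mu_*$ vanishes only at $-r$ and at one conjugate pair. Also $\mu_*\gtrsim|p(\lambda)|$, where $p$ is the monic cubic with these three roots.

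Suppose $\mu_*>0$. Extend $g$ by zero, and let $\tilde s$ be the unique solution of $\tilde s'=N\tilde s+Qg$ in $L^2(\mathbb R)$. It has the parity of $g$. Diagonalizing $N$ and using Young's inequality, we get

$$
\|\tilde s\|\lesssim\|g\|/\mu_*,\qquad\sup_x|\tilde s|\lesssim\|g\|/\sqrt{\mu_*}.
$$

The difference $s-\tilde s$ satisfies (7) and (13). By (B1) and (B2), it is $O(\|g\|/\sqrt{\mu_*})$ at both walls. Its eigencomponents are exponentials, so its norm is $O(\|g\|/\mu_*)$. Using (B2) again, $\|f\|\lesssim\|g\|/\mu_*$.

Thus $p(\lambda)(\lambda-\mathcal A')^{-1}$ is bounded on the circle, uniformly in $\varepsilon$. The maximum principle gives

$$
\|(\lambda-\mathcal A')^{-1}\|\le C_\delta\qquad(|\lambda|\le\delta). \tag{B3}
$$

**4. High frequencies.** Let $(i\omega-\mathcal A)f=g$, with $\omega$ real and $|\omega|\ge\delta$. Put

$$
\mathcal D^2=\|(1-P)f\|_\nu^2+\|g\|^2,\qquad W^2=|f(0)|_*^2+|f(\ell)|_*^2.
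$$

The energy identity gives $\mathcal D^2\lesssim\|f\|\|g\|+\|g\|^2$. Next multiply the equation by $\operatorname{sgn}(v_1)(1-2\varepsilon x)\bar f$, integrate, and take the real part. The term containing $\omega$ drops out, leaving

$$
W^2\lesssim\varepsilon\|f\|_\nu^2+\mathcal D\|f\|_\nu.
$$

Extend $f$ by zero and take its Fourier transform in $x$:

$$
i(\omega+kv_1)\hat f=L\hat f+\hat g+v_1\big(f(0)-e^{-ik\ell}f(\ell)\big).
$$

For each real $k$, we have $|\omega+kv_1|\ge\delta+|k|$ on one of the two cubes $\pm[1,2]^3$. The $L^2$ norm over either cube is a norm on the finite-dimensional space $\ker L$. Consequently,

$$
|P\hat f|\lesssim|(1-P)\hat f|+\frac{|\nu^{1/2}(1-P)\hat f|+|\hat g|+W}{\delta+|k|}.
$$

Plancherel's theorem now gives

$$
\|f\|_\nu^2\lesssim\mathcal D^2+W^2\lesssim\mathcal D^2+\varepsilon\|f\|_\nu^2+\mathcal D\|f\|_\nu.
$$

For $\varepsilon\le\varepsilon_\delta$ we obtain $\|f\|_\nu\lesssim\mathcal D$, and hence $\|f\|\le C_\delta\|g\|$.

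**5. Decay.** We use Wei's theorem [19]: if $G$ generates a contraction semigroup on a Hilbert space, and $\|(i\omega-G)f\|\ge\gamma\|f\|$ for all real $\omega$ and all $f$ in its domain, then $\|e^{tG}\|\le e^{\pi/2-\gamma t}$. By (B3) and step 4, it applies to $\mathcal A'$ with $\gamma=1/C_\delta$.

Finally,

$$
f-\Pi f=(1-\Pi')f+(\Pi'-\Pi)f.
$$

Both terms have norm at most $C\|f-\Pi f\|$, because $\Pi'\Pi=\Pi$ and $\|\Pi'\|\le2$. The first decays by Wei's theorem. The second is a combination of modes with $k_{|n|}>\delta$. By Proposition 3 and Lemma 4, it decays at a rate of at least $\gamma\delta^2$, with a bounded prefactor. This proves (23). ∎
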